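\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\nr}{\mathfrak n_r}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal eigen weighting in spectral clustering:\\ the exact error exponent in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
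\maketitle

\begin{abstract}
For a Gaussian mixture with unknown centers and an unknown, well-conditioned covariance matrix, we determine how well the eigenvalues and eigenvectors of the affinity matrix $X^\top X$ can recover the labels. We first extend the eigen selection guarantees of Han, Tong and Fan to the weakest possible signal. We then show that the optimal misclustering rate is $\exp\{-(1+o(1))\sS^2/8\}$, where $\sS^2$ is an explicit integral against the Marchenko--Pastur law, and that exact recovery has a sharp threshold at $\sS^2=8\log n$. One polynomial-time algorithm attains these limits for every ratio of dimension to sample size and every configuration of centers. When the dimension is proportional to the sample size, it draws on the non-spiked eigenvectors as well.

{\small\bf KEY WORDS}: clustering, eigen selection, unknown covariance, exact recovery, Marchenko--Pastur law, spherical integrals.
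\end{abstract}

\section{Introduction}

Clustering divides unlabeled observations into groups. When the number $p$ of features is comparable to or larger than the sample size $n$, a standard approach is spectral clustering, which applies $k$-means to a few leading eigenvectors of an affinity matrix such as $X^\top X$. These eigenvectors are not equally useful. Some are nearly constant and others are mostly noise, so one has to decide which to keep.

\citet{HTF} gave a theoretical basis for this decision in a two-component Gaussian model with an unknown covariance matrix $\Sigma$ of bounded condition number. Their algorithm, ESSC, thresholds an eigenvalue ratio and a measure of the flatness of the leading eigenvector. Their Theorems 2 and 3 justify these two tests when the top singular value $d_1$ of $\E X$ satisfies $d_1\gg\sqrt{n+p}$. They also prove exact recovery for $\Sigma=I$, opposite centers and $p\asymp n$. This leaves open how weak the signal may be, and what the best use of the eigenvectors achieves.

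In this paper, we answer both questions for any fixed number $K$ of components and with no relation between $p$ and $n$. Theorem \ref{t1} and Corollary \ref{c1} give the selection guarantees under $d_1\gg n^{1/2}+(np)^{1/4}$, a condition that cannot be weakened, and with smaller error bounds. Our main results are Theorems \ref{t2} and \ref{t3}. They identify the optimal error exponent among \emph{all} procedures based on $X^\top X$, for each choice of centers and covariance, and they locate the threshold for exact recovery. The lower bound therefore covers every rule for selecting or weighting eigenvectors. It is also a minimax bound for arbitrary procedures when the parameters are known up to a rotation.

Eigenvector selection was considered earlier by \citet{XG} and \citet{SBY}. Sharp error exponents are well understood for isotropic noise; see \citet{LZZ}, \citet{Nd}, \citet{AFW} and, for exact recovery, \citet{CY21}. Recently \citet{CY26} obtained the worst-case exponent for unequal cluster sizes and growing $K$. For unknown $\Sigma$, \citet{CZ} attained the Mahalanobis exponent when $p=O(\sqrt n)$, and \citet{DDW} treated two components and ill-conditioned $\Sigma$ when $p\log n\ll n$. The closest work is \citet{HG}. They fit Gaussians to the top $K$ eigenvectors, allow cluster-dependent covariances, assume linearly independent centers, and prove matching lower bounds in two sub-regimes of $p/n\to\infty$. See \citet{MNS} for a supervised counterpart. To our knowledge, the exponent was not known for $p\asymp n$, where it differs both from that of \citet{CZ} and from that of \citet{HG}. In this regime, optimal spectral shrinkage has been studied for covariance estimation \citep{LP}, discriminant analysis \citep{Lo} and regression \citep{LMS}. Those works optimize within a class of shrinkage rules. The main step here is to show that no other rotation-invariant rule does better.

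Section \ref{s2} sets up the model, Section \ref{s3} describes the algorithm, and Section \ref{s4} states the results. A short discussion follows. All proofs are in the Supplementary Material.

\section{Model setting and notations}\label{s2}

We observe $X=(x_1,\dots,x_n)\in\R^{p\times n}$, where
\begin{equation}\label{model}
x_i=\mu_{z_i}+w_i,\qquad w_i\ \text{i.i.d. }\mathcal N(0,\Sigma),\qquad z_i\in\{1,\dots,K\}.
\end{equation}
In matrix form $X=MZ^\top+W$, with $M=(\mu_1,\dots,\mu_K)$ and $Z\in\{0,1\}^{n\times K}$ the membership matrix. Put $N=Z^\top Z=\diag(n_1,\dots,n_K)$, $\Pi=N/n$, $\delta_{ab}=\mu_b-\mu_a$ and $\Delta_{ab}=\|\delta_{ab}\|$. The labels are deterministic except in Theorem \ref{t3}. The loss $\ell(\widehat z,z)$ is the fraction of wrong labels, minimized over the $K!$ renamings. A \emph{Gram procedure} is a possibly randomized function of $X^\top X$.

\begin{assu}\label{a1}
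$K\ge2$ is fixed, $n>K$, and $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$ for a constant $\kappa$.
\end{assu}
\begin{assu}\label{a2}
$\min_a n_a\ge c_0n$ for a constant $c_0>0$.
\end{assu}

Otherwise $p$, $M$ and $\Sigma$ may depend on $n$ arbitrarily. Let $(d_k^2,u_k)$ and $(\widehat t_k^{\,2},\widehat u_k)$ be the eigenpairs of $H=(\E X)^\top\E X$ and of $X^\top X$, in decreasing order. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\nr=\|\mathcal N(0,1)\|_r$. The orthogonal projection onto a subspace $B$, or onto the column space $\col(B)$ of a matrix, is $P_B$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$.

\section{Algorithm}\label{s3}

\subsection{Weights for the spiked eigenvectors}

We replace the decision to keep or drop an eigenvector by a weight. For $k\le K$, let
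\[
\omega_k=\frac{d_k^2}{\sqrt{d_k^2+n+p}},\qquad \widehat d_k^{\,2}=\widehat t_k^{\,2}-\widehat t_{K+1}^{\,2},\qquad \widehat\omega_k=\frac{\widehat d_k^{\,2}}{\sqrt{\widehat d_k^{\,2}+n+p}},
\]
and put $T=\sum_{k\le K}\omega_ku_ku_k^\top$ and $\widehat T=\sum_{k\le K}\widehat\omega_k\widehat u_k\widehat u_k^\top$. A weak eigenvector receives a small weight, in the spirit of singular value shrinkage \citep{GD}, and a flat eigenvector does not affect distances. The columns of $T$ are constant on clusters. The squared distance between the columns of clusters $a$ and $b$ is
\begin{equation}\label{Tab}
\sT_{ab}^2=\delta_{ab}^\top M\{M^\top M+(n+p)N^{-1}\}^{-1}M^\top\delta_{ab}.
\end{equation}
In Algorithm \ref{alg1}, any constant-factor approximation to $k$-means may be used, such as the polynomial-time one of \citet{Ka}.

\begin{algorithm}[h]
\caption{[Weighted spectral initialization]}\label{alg1}
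\begin{algorithmic}[1]
\State Apply $k$-means with $K$ groups to the rows of $(\widehat\omega_1\widehat u_1,\dots,\widehat\omega_K\widehat u_K)$, obtaining labels $\widetilde z$.
\State Assign each $x_i$ to the nearest cluster mean of $\widetilde z$, obtaining labels $\check z$.
\State Return $\widetilde z$, $\check z$ and their membership matrices $\widetilde Z$, $\check Z$.
\end{algorithmic}
\end{algorithm}

\subsection{Weights for the remaining eigenvectors}

The best direction for separating clusters $a$ and $b$ is $\Sigma^{-1}\delta_{ab}$, which in general lies outside $\col(M)$. The non-spiked eigenvectors carry information about it. We therefore search over combinations of the directions
\[
Xf(X^\top X)\check Ze_a=\sum_{k\le n}f(\widehat t_k^{\,2})\,(\widehat u_k^\top\check Ze_a)\,X\widehat u_k ,
\]
with $f$ a polynomial. Each eigenvector enters through its correlation with the preliminary labels and a function of its eigenvalue. These directions span a Krylov space, as in partial least squares \citep{He}. Algorithm \ref{alg2} learns the weights on held-out data. Matching names through a reference clustering is a device similar to that of \citet{GMZZ}.

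\begin{algorithm}[h]
\caption{[Eigen-Weighted Spectral Clustering (EWSC)]}\label{alg2}
\begin{algorithmic}[1]
\State Run Algorithm \ref{alg1} on $X$ and keep $\widetilde z$ as the reference labels.
\State Split the sample at random into $L=\lceil\log n\rceil$ folds of nearly equal size, indexed modulo $L$.
\For{$l=1,\dots,L$}
\State Let $X_l$ be the data outside folds $l$ and $l+1$, and run Algorithm \ref{alg1} on $X_l$.
\State Let $\mathcal K_l$ be spanned by the columns of $X_l(X_l^\top X_l)^j(\widetilde Z,\check Z)$, $0\le j\le L$.
\State Project fold $l+1$ on $\mathcal K_l$ and run Algorithm \ref{alg1} on it, in dimension $\dim\mathcal K_l$.
\State Name the resulting clusters of $\check z$ to agree best with the reference labels.
\State Compute the means and the pooled covariance matrix of these projected clusters.
\State Project fold $l$ on $\mathcal K_l$ and give each point the label of the nearest mean in Mahalanobis distance.
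\EndFor
\end{algorithmic}
\end{algorithm}

If a cluster is empty or a matrix is singular, the output is arbitrary. Every step uses only inner products of observations, so EWSC is a Gram procedure. It runs in polynomial time and needs only $K$ as input.

\section{Theory}\label{s4}

We begin with the selection step. The next bound requires no eigengap and its right side does not involve $p$.

\begin{thm}\label{t1}
Under Assumption \ref{a1}, $\|\widehat T-T\|_F\le C\sqrt n$ with probability at least $1-4e^{-n}$, where $C$ depends only on $K$ and $\kappa$.
\end{thm}

\begin{coro}\label{c1}
Let $K=2$ and $c>0$. Suppose that Assumption \ref{a1} holds and $r_n:=\sqrt n/\omega_1\to0$, that is, $d_1\gg n^{1/2}+(np)^{1/4}$. For large $n$, with probability at least $1-4e^{-n}$:
\begin{enumerate}[(a)]
\item if $d_1\le(1+n^{-c})d_2$, then $\widehat\omega_1/\widehat\omega_2\le1+C(n^{-c}+r_n)$;
\item if $d_1\ge(1+c)d_2$, then $\widehat\omega_1\ge(1+c/2)\widehat\omega_2$; if also $u_1$ has equal entries, then $1-n^{-1/2}|\mathbf 1^\top\widehat u_1|\le Cr_n^2$.
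\end{enumerate}
\end{coro}

These are the conclusions of Theorems 2 and 3 of \citet{HTF}, with $\widehat\omega_k$ in place of $\widehat t_k$. Those theorems assume $d_1\gg\sqrt{n+p}$ and $n^{1/C}\le p\le n^C$. There the flatness bound has order $(\sqrt{n+p}/d_1)^{1/2}$, whereas ours is then of order $n/d_1^2$. The scale $(np)^{1/4}$ is familiar from singular subspace estimation \citep{CaZ}. It is necessary here: under Assumption \ref{a2}, $\omega_1=O(\sqrt n)$ implies $\sT_{ab}=O(1)$, and then Lemma \ref{l1} and Theorem \ref{t3}(a) rule out consistent clustering.

We next define the optimal exponent. For $\xi$ in the upper half-plane $\C_+$, let $m(\xi)$ be the unique solution in $\C_+$ of
\begin{equation}\label{MP}
\xi=-\frac1m+\frac1n\tr\{\Sigma(I+m\Sigma)^{-1}\}.
\end{equation}
It is the Stieltjes transform of a probability measure $\rho$, the Marchenko--Pastur law of $W^\top W/n$. The function $m$ extends continuously to $x>0$. The measure $\rho$ has density $\pi^{-1}\im m(x)$ on $(0,\infty)$ and mass $(1-p/n)_+$ at zero \citep{SC}. Put $R_0=\Sigma^{-1}$, and $R_x=\{\Sigma+m(x)^{-1}I\}^{-1}$ when $x>0$ and $\im m(x)>0$. Define
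\begin{equation}\label{SNR}
\sS_{ab}^2=\int\max_{c\in\C^K\setminus\{0\}}\frac{|\delta_{ab}^\top R_xMc|^2}{\|\Sigma^{1/2}R_xMc\|^2+c^*\Pi^{-1}c}\;\rho(dx),\qquad \sS=\min_{a\ne b}\sS_{ab}.
\end{equation}
Thus $\sS_{ab}^2$ is an average of Fisher ratios of ridge directions with complex penalties. The term $c^*\Pi^{-1}c$ is the cost of estimating the centers. For a subspace $B\subset\R^p$ we also put
\[
\mathcal I(B,\delta)=\int\max_{v\in(B+\mathrm iB)\setminus\{0\}}\frac{|\delta^\top R_xv|^2}{\|\Sigma^{1/2}R_xv\|^2}\;\rho(dx).
\]
In the following lemma, $\bar X$ plays the role of the matrix of sample cluster means.

\begin{lem}\label{l1}
Let Assumptions \ref{a1} and \ref{a2} hold, and write $\delta=\delta_{ab}$, $\Delta=\Delta_{ab}$. Then $\sS_{ab}+\sT_{ab}\le C\Delta$. Suppose that $\Delta\to\infty$ and $p/n\to\gamma\in[0,\infty]$. Then
\begin{equation}\label{order}
\sS_{ab}^2\asymp\sT_{ab}^2\gtrsim\Delta^4/(\Delta^2+p/n).
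\end{equation}
Let $\bar X=M+\Sigma^{1/2}GN_*^{-1/2}$, where $G$ is a standard Gaussian $p\times K$ matrix and $N_*$ is deterministic and symmetric with $N_*/n=\Pi+o(1)$.
\begin{enumerate}[(a)]
\item If $\gamma=0$, then $\sS_{ab}^2\sim\delta^\top\Sigma^{-1}\delta$.
\item If $0<\gamma<\infty$, then w.o.p.\ the least singular value of $\bar X$ is bounded below, $\bar\delta=\bar X(e_b-e_a)$ satisfies $\|\bar\delta-\delta\|\le C$, and $\mathcal I(\col(\bar X),\bar\delta)=(1+o(1))\sS_{ab}^2$.
\item If $\gamma=\infty$, put $\Gamma=M^\top\Sigma M+\tr(\Sigma^2)N^{-1}$. Then $\sS_{ab}^2\sim\delta^\top M\Gamma^{-1}M^\top\delta$ and $\Delta\sqrt{n/p}=o(\sS_{ab})$. Moreover, w.o.p., $\bar X^\top\Sigma\bar X=(1+o(1))\Gamma$ as quadratic forms and $\delta^\top\bar X(\bar X^\top\Sigma\bar X)^{-1}\bar X^\top\delta=(1+o(1))\sS_{ab}^2$.
\end{enumerate}
\end{lem}

The proportional regime rests on the next proposition. Part (a) says that polynomial weights reach $\mathcal I$. Part (b) says that the Gram matrix holds no more information than this about a shift of one observation.

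\begin{prop}\label{p1}
Let Assumption \ref{a1} hold and $p/n\to\gamma\in(0,\infty)$. Let $W$ have $(1+o(1))n$ i.i.d.\ $\mathcal N(0,\Sigma)$ columns and put $\widehat\Sigma=WW^\top/n$. Let $B$ be a deterministic $K$-dimensional subspace, $\delta\in B$ a unit vector, and $\mathcal I=\mathcal I(B,\delta)$.
\begin{enumerate}[(a)]
\item Let $k_n\to\infty$, $\epsilon_n\to0$ and $\eta>0$. W.o.p., whenever a subspace $\widetilde B$ and a matrix $\widetilde\Sigma$ satisfy $\|P_{\widetilde B}-P_B\|+\|\widetilde\Sigma-\widehat\Sigma\|\le\epsilon_n$, the space $\sum_{j\le k_n}\widetilde\Sigma^j\widetilde B$ contains a vector $v$ with $2\delta^\top v-v^\top\Sigma v\ge\mathcal I-\eta$.
\item For deterministic unit vectors $q$ and even integers $r=O(\log n)$,
\[
\big\|\E(\delta^\top\Sigma^{-1}Wq\mid W^\top W,\ P_BW)\big\|_r\le(\mathcal I^{1/2}+o(1))\,\nr .
\]
\end{enumerate}
\end{prop}

We can now state the main results.

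\begin{thm}\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, suppose that $\sS\to\infty$. For every $D>0$, the output of EWSC satisfies
\[
\E\,\ell(\widehat z,z)\le\exp\{-(1-o(1))\sS^2/8\}+O(n^{-D}).
\]
In particular, $\p\{\ell(\widehat z,z)=0\}\to1$ if $\liminf\sS^2/\log n>8$.
\end{thm}

\begin{thm}\label{t3}
Let Assumption \ref{a1} hold. Let the labels be i.i.d.\ with probabilities $\pi_a\ge c_0$, and define $\sS$ with $\Pi=\diag(\pi_1,\dots,\pi_K)$. Let $\widehat z$ be any Gram procedure, which may depend on $M$, $\Sigma$ and $\Pi$.
\begin{enumerate}[(a)]
\item If $\sS=O(1)$, then $\liminf\E\,\ell(\widehat z,z)>0$.
\item If $\sS\to\infty$ and $\sS^2=O(\log n)$, then $\E\,\ell(\widehat z,z)\ge\exp\{-(1+o(1))\sS^2/8\}$.
\item If $\limsup\sS^2/\log n<8$, then $\p\{\ell(\widehat z,z)=0\}\to0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{t3} also bounds the worst-case risk of an \emph{arbitrary} procedure over the parameters $\{(OM,O\Sigma O^\top):O^\top O=I\}$, on which $\sS$ is constant. Indeed, applying a procedure to $OX$ with $O$ Haar distributed gives a Gram procedure, whose risk is the average risk over this set. This is the usual Hunt--Stein argument.
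\end{rmk}

\begin{rmk}
For $p=o(n)$, Lemma \ref{l1}(a) gives the exponent of \citet{CZ}. For $p/n\to\infty$, Lemma \ref{l1}(c) gives the common-covariance form of the exponent of \citet{HG}, now without conditions on the rank or conditioning of $M$. For $\Sigma=I$, it follows from Lemma \ref{l1} that $\sS_{ab}^2\ge(1-o(1))\Delta_{ab}^4/\{\Delta_{ab}^2+p(n_a^{-1}+n_b^{-1})\}$, the worst-case exponent of \citet{CY26}. The inequality can be far from an equality. For two proportional centers with $\|\mu_1\|^2\ge p/n$ one has $\sS\asymp\Delta_{12}$, however large $p$ is.
\end{rmk}

\begin{rmk}
Let $p=n$ and $\mu_2=-\mu_1=\Delta e_1/2$ with $\Delta\to\infty$. Let $\Sigma$ be the identity except for $\Sigma_{12}=\Sigma_{21}=2^{-1/2}$. In the limit, $\rho$ is the standard Marchenko--Pastur law on $[0,4]$, $-1/m(x)=1+u$ with $|u|=1$ and $x=2+2\operatorname{Re}u$, and the integrand in \eqref{SNR} is $2\Delta^2/(1+x)$. Hence
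\[
\sS^2\sim(\sqrt5-1)\Delta^2 .
\]
Projection on the span of the centers gives $\Delta^2$, which is also the exponent of \citet{HG} for the leading eigenvector. The Mahalanobis value is $2\Delta^2$. So the first can be beaten and the second cannot be reached.
\end{rmk}

\section{Discussion}

In model \eqref{model}, the number $\sS$ determines consistency, the error exponent and exact recovery. When $p/n\to\infty$, the span of the estimated centers is enough. When $p\asymp n$, the rest of the spectrum can change the constant in the threshold. Our results are asymptotic, and we have not studied EWSC numerically. They do not cover growing $K$, vanishing cluster proportions, ill-conditioned $\Sigma$, non-Gaussian noise, or exact recovery when $\sS^2\sim8\log n$. We also do not revisit the second-order eigenvalue expansion of \citet{HTF}.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
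\renewcommand{\thesection}{S}
\renewcommand{\theequation}{S.\arabic{equation}}
\section{Supplementary Material}

\subsection{Conventions and cited results}

Every asymptotic statement concerns an arbitrary sequence of parameters. It is therefore uniform in the parameters, and in proving it we may pass to subsequences. In particular, we assume that $p/n\to\gamma\in[0,\infty]$ and that the spectral distribution of $\Sigma$ converges. ``$\zeta=o(1)$ w.o.p.'' means that $|\zeta|\le\eta$ w.o.p.\ for each $\eta>0$. Equivalently, $|\zeta|\le\epsilon_n$ w.o.p.\ for some deterministic $\epsilon_n\to0$. We use the following facts.

\begin{enumerate}[(F1)]
\item By the Hanson--Wright inequality \citep{RV} and a net argument, for deterministic $A$ and with probability at least $1-2e^{-u}$,
\[
\|W^\top AW-\tr(A\Sigma)I\|\le C\{\|A\|_F\sqrt{n+u}+\|A\|(n+u)\}.
\]
Thus $\|PW\|\le C(n+u+\rank P)^{1/2}$ for a projection $P$. Likewise $WW^\top/n=\Sigma+o(1)$ w.o.p.\ if $p=o(n)$.
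\item For a function $f$ of a standard Gaussian vector and $r\ge2$, $\|f-\E f\|_r\le C\sqrt r\,\big\|\|\nabla f\|\big\|_r$. Lipschitz functions have sub-Gaussian tails \citep{Pi}.
\item The least singular value $s$ of a standard Gaussian $p\times n$ matrix with $p\ge2n$ satisfies $\p(s\le u\sqrt p)\le(Cu)^{p-n+1}$ \citep[Proposition A.3]{HMT}.
\item Let $0<\gamma<\infty$, and let $m_\infty$, $\rho_\infty$ be defined by the limit of \eqref{MP}. The spectral distribution of $W^\top W/n$ converges to $\rho_\infty$. For $\xi\in\C_+$ and deterministic unit vectors $u,v$,
\[
-\xi\,u^\top(WW^\top/n-\xi)^{-1}v-u^\top(I+m_\infty(\xi)\Sigma)^{-1}v\to0
\]
in probability \citep{RM,KY}. By (F2), both limits hold w.o.p.
\end{enumerate}
The properties of $m$ and $\rho$ stated after \eqref{MP} also hold for $m_\infty$ and $\rho_\infty$. We put $\mathcal O=\{x>0:\im m_\infty(x)>0\}$. Lemmas \ref{lmp}--\ref{lward} are stated and proved in Section \ref{tech}.

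\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

Put $H_0=X^\top P_MX$ and $\tau=\tr\{(I-P_M)\Sigma\}$, so that $X^\top X=H_0+W^\top(I-P_M)W$. By (F1), with probability at least $1-4e^{-n}$,
\[
\|P_MW\|_F\le C\sqrt n,\qquad\|X^\top X-H_0-\tau I\|\le e_n:=C\sqrt{n(n+p)}.
\]
Since $\rank H_0\le K$, each $\widehat t_k^{\,2}$ with $k>K$ is within $e_n$ of $\tau$. Hence $\widehat H=\sum_{k\le K}\widehat d_k^{\,2}\widehat u_k\widehat u_k^\top$ satisfies $\|\widehat H-H_0\|\le4e_n$, and $\widehat H-H_0$ has rank at most $2K$.

Let $g(x)=x/\sqrt{x+n+p}$, so that $\widehat T=g(\widehat H)$ and $T=g(H)$. Recall that $\|f(A)-f(A')\|_F\le\mathrm{Lip}(f)\|A-A'\|_F$ for symmetric matrices. As $g$ is $(n+p)^{-1/2}$-Lipschitz on $[0,\infty)$, we get $\|g(\widehat H)-g(H_0)\|_F\le C\sqrt n$. The function $s\mapsto g(s^2)$ is $2$-Lipschitz. Apply it to $\left(\begin{smallmatrix}0&A^\top\\A&0\end{smallmatrix}\right)$ with $A=P_MX$ and $A=\E X$, and take upper-left blocks. This gives $\|g(H_0)-g(H)\|_F\le2\sqrt2\|P_MW\|_F$, which proves the theorem.

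By Weyl's inequality, $|\widehat\omega_k-\omega_k|\le Cr_n\omega_1$. Also $(d_2/d_1)^2\le\omega_2/\omega_1\le d_2/d_1$. These give (a) and the first claim of (b). In case (b), the Davis--Kahan theorem gives $1-(u_1^\top\widehat u_1)^2\le Cr_n^2$, and the second claim follows. \qed

\subsection{Proof of Lemma \ref{l1}}

By Cauchy--Schwarz, the integrands of $\sS_{ab}^2$ and $\mathcal I(B,\delta)$ are at most $\delta^\top\Sigma^{-1}\delta$. Also
\[
\sT_{ab}^2=\max_c\frac{(\delta^\top Mc)^2}{\|Mc\|^2+(n+p)c^\top N^{-1}c}\le\Delta^2,
\]
and the choice $c=e_b-e_a$ gives the lower bound on $\sT_{ab}$ in \eqref{order}. At $x=0$, the same choice shows that the integrand of \eqref{SNR} is $(1+o(1))\delta^\top\Sigma^{-1}\delta$. This proves (a), and \eqref{order} for $\gamma=0$.

The imaginary part of \eqref{MP} shows that
\begin{equation}\label{frob}
\|\Sigma R_x\|_F^2=n\qquad\text{if }x>0\text{ and }\im m(x)>0.
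\end{equation}
Suppose that $\gamma>0$, and let $A$ be a deterministic complex matrix with $\|A\|+\|A^{-1}\|\le C$. Then w.o.p., uniformly in $c\in\C^K$,
\begin{equation}\label{conc}
\|A\bar Xc\|^2=(1+o(1))\{\|AMc\|^2+\|A\Sigma^{1/2}\|_F^2\,c^*N^{-1}c\},\qquad|\delta^\top A(\bar X-M)c|=o(\Delta)\|c\|.
\end{equation}
Indeed, the pure noise term is controlled by the Hanson--Wright inequality, and the projection of $A(\bar X-M)$ on a fixed subspace of bounded dimension is $o(1)$ w.o.p.

(b) The first two claims follow from \eqref{conc} with $A=I$ and from (F1). For $R=(\Sigma+m^{-1}I)^{-1}$ with $m\in\C_+$, consider
\[
\max_c\frac{|\delta^\top R\bar Xc|^2}{\|\Sigma^{1/2}R\bar Xc\|^2}\qquad\text{and}\qquad\max_c\frac{|\delta^\top RMc|^2}{\|\Sigma^{1/2}RMc\|^2+\|\Sigma R\|_F^2\,c^*N^{-1}c}.
\]
By \eqref{conc}, they differ by $o(\Delta^2)$ w.o.p. After division by $\Delta^2$, both are bounded and equicontinuous on compact subsets of $\C_+$, so the comparison is uniform on such sets. By Lemma \ref{lmp}, $m(x)$ stays in a compact subset of $\C_+$ for all $x>0$ outside a set of arbitrarily small $\rho$-measure. At $x=0$, both integrands are $(1+o(1))\delta^\top\Sigma^{-1}\delta$. With \eqref{frob} we obtain $\mathcal I(\col(\bar X),\delta)=\sS_{ab}^2+o(\Delta^2)$. Replacing $\delta$ by $\bar\delta$ changes $\mathcal I^{1/2}$ by $O(1)$. Finally, $|\im\delta^\top R\delta|\gtrsim\Delta^2$ on compact subsets of $\C_+$, so $c=e_b-e_a$ gives $\sS_{ab}\asymp\Delta$. This proves (b) and \eqref{order}.

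(c) Here $\rho$ has no atom. By \eqref{frob}, $|m(x)|\le C\sqrt{n/p}$ for $\rho$-almost every $x$. Hence $R_x=m(x)\{I+O(\sqrt{n/p})\}$, and then $|m(x)|^{-2}\sim\tr(\Sigma^2)/n$ uniformly. So the square root of the integrand in \eqref{SNR} is
\[
(1+o(1))(\delta^\top M\Gamma^{-1}M^\top\delta)^{1/2}+O(\Delta\sqrt{n/p}).
\]
The first term has the order of $\sT_{ab}$. The second is negligible, because $\Delta^2(n/p)/\sT_{ab}^2\lesssim n/p+\Delta^{-2}$. The claims on $\bar X$ follow from \eqref{conc} and $\|c\|^2\le C(n/p)\,c^\top\Gamma c$. \qed

\subsection{Proof of Proposition \ref{p1}}

The idea is to treat $P_BW$ as the response in a regression on the rest of $W$. We show that, up to factors $e^{o(n)}$, the posterior is invariant under rotations within groups of nearly equal eigenvalues. This forces the posterior mean to be a spectral shrinkage estimator.

Step 1 shows that $\mathcal I$ has a limit that depends on $p/n$ only through $\gamma$. We may therefore suppose that $W$ has exactly $n$ columns. Let $E$ be a $p\times K$ orthonormal basis of $B$, and put
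\[
P=I-EE^\top,\quad h=E^\top\delta,\quad\Omega=E^\top\Sigma^{-1}E,\quad A=W^\top PW/n,\quad Y=W^\top E,\quad g=W^\top\Sigma^{-1}\delta .
\]
The columns of $\beta=E-\Sigma^{-1}E\Omega^{-1}$ lie in $B^\perp$ and have bounded norm. With $\Xi=W^\top\Sigma^{-1}E\Omega^{-1}$,
\begin{equation}\label{reg}
Y=(PW)^\top\beta+\Xi,\qquad g=\Xi\,\Omega h .
\end{equation}
The rows of $\Xi$ are i.i.d.\ $\mathcal N(0,\Omega^{-1})$ and independent of $PW$. Pass to a subsequence along which $h$ and the matrix-valued measure $E^\top\mathbf 1(\Sigma\in\cdot)E$ converge. In limiting formulas, $h$ and $\Omega$ denote the limits.

\medskip\noindent\emph{Step 1: a variational formula.} Let $\nu_n=Y^\top\mathbf 1(A\in\cdot)Y/n$. The Schur complement formula gives
\[
-\xi E^\top(\widehat\Sigma-\xi)^{-1}E=\Big\{I+\int\frac{\nu_n(dx)}{x-\xi}\Big\}^{-1}.
\]
Put $G_1(m)=\lim E^\top(I+m\Sigma)^{-1}E$ and $G_2(m)=\lim E^\top\Sigma(I+m\Sigma)^{-1}(I+\bar m\Sigma)^{-1}E$. By (F4), $\nu_n$ converges weakly, w.o.p., to a compactly supported measure $\nu$ with Stieltjes transform $G_1(m_\infty(\xi))^{-1}-I$. Since $\im G_1=-(\im m)G_2$, Stieltjes inversion shows that on $\mathcal O$
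\[
\nu(dx)=\Upsilon(x)\rho_\infty(dx),\qquad\Upsilon=G_1^{-1}G_2(G_1^*)^{-1}\succ0\quad\text{at }m=m_\infty(x).
\]
If $\gamma<1$, then $m_\infty(\xi)\sim-(1-\gamma)/\xi$ at zero, so the same holds at $x=0$ with $\Upsilon(0)=\Omega^{-1}$. The rest of the line is $\rho_\infty$-null. The integrand of $\mathcal I$ converges to $h^\top\Upsilon^{-1}h$, so Lemma \ref{lmp} gives
\begin{equation}\label{var}
\mathcal I\to\mathcal I_\infty:=\int h^\top\Upsilon^{-1}h\,d\rho_\infty=\sup_f\mathcal Q(f),\qquad\mathcal Q(f)=2\int h^\top f\,d\rho_\infty-\int f^\top d\nu\,f .
\end{equation}
The supremum is over bounded measurable $f:\R\to\R^K$. By density in $L^2(\rho_\infty+\tr\nu)$, polynomials give the same value.

Let $\varphi$ be a polynomial, or the indicator of a set $(s,s']$ whose endpoints are not atoms of $\rho_\infty+\tr\nu$. By the above, and by \eqref{reg} and the Hanson--Wright inequality given $PW$, w.o.p.
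\begin{equation}\label{lim}
n^{-1}Y^\top\varphi(A)Y\to\int\varphi\,d\nu,\qquad n^{-1}Y^\top\varphi(A)g\to h\int\varphi\,d\rho_\infty .
\end{equation}

\medskip\noindent\emph{Step 2: proof of (a).} Choose $f(x)=\sum_{l\le k}c_lx^l$ with $\mathcal Q(f)\ge\mathcal I_\infty-\eta/2$. Append an independent column $w_0$ to $W$, and mark the enlarged matrices with a plus sign. Let
\[
y=\sum_lA_+^lY_+c_l=W_+^\top\sum_l(P\widehat\Sigma_+)^lEc_l .
\]
By \eqref{lim}, boundedness of moments and exchangeability, the coordinates with index $0$ satisfy $\E(2g_0y_0-y_0^2)\to\mathcal Q(f)$. Since $\widehat\Sigma_+=\widehat\Sigma+w_0w_0^\top/n$, telescoping gives
\[
w_0^\top(P\widehat\Sigma_+)^l=w_0^\top(P\widehat\Sigma)^l+\sum_{j<l}(A_+^{l-j})_{00}\,w_0^\top(P\widehat\Sigma)^j .
\]
The law of $A_+$ is orthogonally invariant, so $(A_+^j)_{00}\to\int x^jd\rho_\infty$ in $L^4$. Hence $\|y_0-w_0^\top v\|_2\to0$, where $v=\sum_{j\le k}(P\widehat\Sigma)^jEc_j'$ for some constant vectors $c_j'$. As $v$ is independent of $w_0$, we get $\E(2\delta^\top v-v^\top\Sigma v)\to\mathcal Q(f)$.

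The variable $2\delta^\top v-v^\top\Sigma v$ is an $O(n^{-1/2})$-Lipschitz function of $W$ on $\{\|W\|\le C\sqrt n\}$. It therefore equals $\mathcal Q(f)+o(1)$ w.o.p. The vector $\sum_{j\le k}\{(I-P_{\widetilde B})\widetilde\Sigma\}^jP_{\widetilde B}Ec_j'$ lies in the required space and is within $O(\epsilon_n)$ of $v$. This proves (a).

\medskip\noindent\emph{Step 3: blocks.} Identify $B^\perp$ with $\R^{p-K}$, and let $\Sigma_\perp$ be the covariance matrix of $Pw_1$. Write $PW=\sqrt n\,UDV^\top$ with $U,V$ square orthogonal and $D$ rectangular diagonal, and put $\Lambda=DD^\top$. Randomizing the choice of singular vectors, we may assume that $V$ is Haar distributed and independent of $(U,D)$. Given $D$, the matrix $U$ then has density proportional to $\exp\{-\frac n2\tr(\Sigma_\perp^{-1}U\Lambda U^\top)\}$ with respect to Haar measure. The $\sigma$-field $\mathcal G=\sigma(D,V,Y)$ contains $W^\top W$ and $P_BW$.

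Let $C_1$ be a large constant depending only on $\kappa,\gamma,K$, and let $\ep>0$. Cover $[0,C_1]$ by consecutive intervals of length between $\ep/2$ and $\ep$, the first starting at zero. Let $I_1,\dots,I_J$ be their images under $s\mapsto s^2$. Choose the nonzero endpoints so that they are not atoms of $\rho_\infty+\tr\nu$. Put $P_j=\mathbf 1(A\in I_j)$, $k_j=\rank P_j$ and $\mathcal V=\bigoplus_j\col(P_jY)$. The event
\[
\mathcal E=\big\{\|D\|\le C_1,\ \|\Xi\|_F\le C_1\sqrt n,\ \|P_jg\|^2\le C_1\max(k_j,\ep^3n)\text{ for all }j\big\}
\]
holds w.o.p., because $\Xi$ is independent of $A$.

If $\rho_\infty(I_j)>0$, then \eqref{lim} shows that the squared norm of the projection of $g$ on $\col(P_jY)$ is $n\{\max_c\mathcal Q(c\mathbf 1_{I_j})+o(1)\}$. Otherwise it is at most $\|P_jg\|^2=o(n)$. Summing and using \eqref{var},
\begin{equation}\label{inV}
\|P_{\mathcal V}g\|^2\le n(\mathcal I_\infty+o(1))\quad\text{w.o.p.}
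\end{equation}
We claim that for each $\eta>0$ one can choose $\ep$ so that, for every $\mathcal G$-measurable $u\perp\mathcal V$ with $\|u\|\le1$,
\begin{equation}\label{outV}
\p(\mathcal E,\ u^\top g>\eta\sqrt n)\le e^{-c(\eta)n}\quad\text{for large }n,\text{ where }c(\eta)>0.
\end{equation}

\medskip\noindent\emph{Step 4: a change of measure.} We use the construction behind the Weyl--von Neumann theorem \citep[Chapter X]{Kato}. Split $[\kappa^{-1},\kappa]$ into $L_0$ equal intervals. Apply the corresponding spectral projections of $\Sigma_\perp$ to the columns of $\beta$, and let $F$ be an orthonormal basis of the span of the resulting vectors. It has at most $KL_0$ columns, and $\col(\beta)\subset\col(F)$. Put
\[
\Sigma'=P_F\Sigma_\perp P_F+(I-P_F)\Sigma_\perp(I-P_F).
\]
For a unit vector $f$ in one spectral subspace, $\Sigma_\perp f$ is within $\kappa/L_0$ of a multiple of $f$. Hence $\|\Sigma'-\Sigma_\perp\|_F^2\le2K\kappa^2/L_0$.

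Let $\p'$ be the law obtained by replacing $\Sigma_\perp$ with $\Sigma'$, keeping $\beta$, the law of $\Xi$ and the relations \eqref{reg}. For large $L_0$,
\[
\E'(d\p/d\p')^2=\det\{I-(\Sigma'^{-1/2}\Sigma_\perp\Sigma'^{-1/2}-I)^2\}^{-n/2}\le e^{Cn/L_0}.
\]
By Cauchy--Schwarz, $\p(\cdot)\le e^{Cn/L_0}\p'(\cdot)^{1/2}$.

\medskip\noindent\emph{Step 5: rotations within blocks.} Work under $\p'$, given $\mathcal G$, on $\{\|D\|\le C_1\}$, and in coordinates in which $V=I$. Put $Q=U^\top F$. Then $\Xi=\Xi(Q)=Y-\sqrt n\,D^\top QF^\top\beta$. Since $\Sigma'$ is block diagonal, the log-density of $Q$ with respect to the uniform law is, up to a constant,
\begin{equation}\label{post}
-\tfrac n2\tr\{(F^\top\Sigma'F)^{-1}Q^\top\Lambda Q\}+\Psi(Q)-\tfrac12\|\Xi(Q)\Omega^{1/2}\|_F^2 .
\end{equation}
Here $\Psi$ is the spherical integral of Lemma \ref{lorb}, with $A_0$ the restriction of $\Sigma'^{-1}$ to $\col(F)^\perp$.

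Consider the group of orthogonal matrices $R=\bigoplus_jR_j$ on $\R^n$ that preserve each block and satisfy $RY=Y$. Let $R'$ act on $\R^{p-K}$ as $R_j$ on the coordinates of block $j\ge2$, and as the identity elsewhere. Then $Q\mapsto R'Q$ is a group action that preserves the uniform law. Singular values in a block differ by at most $\ep$, and those in block $1$ are at most $\ep$. So $\|RD^\top-D^\top R'\|\le2\ep$ and $\|R'^\top\Lambda R'-\Lambda\|\le C\ep$. In particular,
\begin{equation}\label{equiv}
\|\Xi(R'Q)-R\,\Xi(Q)\|_F\le C\ep\sqrt n .
\end{equation}

Take an orbit that contains a point $Q_0$ at which $\mathcal E$ holds. By \eqref{equiv} and Lemma \ref{lorb}, the oscillation of \eqref{post} on this orbit is at most $n\psi_{L_0}(\ep)$, where $\psi_{L_0}(\ep)\to0$ as $\ep\to0$ for fixed $L_0$. Let $R$ be Haar distributed and write $g^0=g(Q_0)$. By \eqref{equiv},
\[
u^\top g(R'Q_0)\le\sum_j(P_ju)^\top R_jP_jg^0+C\ep\sqrt n .
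\]
The blocks with $k_j<\ep^3n$ contribute at most $(JC_1\ep^3n)^{1/2}\le C\ep\sqrt n$. In each other block, $P_ju\perp\col(P_jY)$, and $R_j$ is Haar distributed on the complement of $\col(P_jY)$. The $j$th term is therefore centered and sub-Gaussian, with variance proxy $\|P_ju\|^2\|P_jg^0\|^2/(k_j-K)\le2C_1\|P_ju\|^2$. These terms are independent. For small $\ep$, the Haar probability of $u^\top g(R'Q_0)>\eta\sqrt n$ is thus at most $\exp\{-\eta^2n/(16C_1)\}$.

Conditioning on the orbit and then using Step 4, we find
\[
\p(\mathcal E,\ u^\top g>\eta\sqrt n)\le\exp\Big[n\Big\{\frac C{L_0}+\frac{\psi_{L_0}(\ep)}2-\frac{\eta^2}{32C_1}\Big\}\Big].
\]
Choosing first $L_0$ large and then $\ep$ small proves \eqref{outV}.

\medskip\noindent\emph{Step 6: proof of (b).} Let $u$ be the direction of $(I-P_{\mathcal V})\E(g\mid\mathcal G)$, or zero if this vector vanishes. Put $\zeta=\|P_{\mathcal V}g\|+(u^\top g)_+$, so that $\|\E(g\mid\mathcal G)\|\le\E(\zeta\mid\mathcal G)$. By \eqref{inV} and \eqref{outV}, $\zeta\le\sqrt n(\mathcal I^{1/2}+2\eta)$ w.o.p. Always $\zeta\le2\|g\|$. An event of probability $o(n^{-D})$ for all $D$ has probability $o(1)$ after raising to the power $1/(2r)$, because $r=O(\log n)$. Hence $\|\zeta\|_r\le\sqrt n(\mathcal I^{1/2}+3\eta)$ for large $n$.

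By Jensen's inequality, the same bound holds for the length of $\bar g=\E(g\mid W^\top W,P_BW)$. The law of $\bar g$ is rotation invariant, because that of $W$ is invariant under right rotations. A coordinate of a uniform unit vector in $\R^n$ has $L^r$ norm at most $n^{-1/2}\nr$. So $\|q^\top\bar g\|_r\le(\mathcal I^{1/2}+3\eta)\nr$, and $\eta$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{t2}}

By Lemma \ref{l1}, all $\Delta_{ab}$ and $\sT_{ab}$ diverge. By Lemma \ref{linit}, the reference labels have $o(n)$ errors w.o.p.\ after a renaming, which we adopt. The split is independent of the data. So w.o.p.\ each fold has cluster proportions $n_a/n+o(1)$, and the reference labels are wrong on a fraction $o(1)$ of it. Fix a split with these proportions and a fold $l$. Lemma \ref{linit} applies to $X_l$ by \eqref{Tab}. We first show that w.o.p., for all $a\ne b$ and $\delta=\delta_{ab}$,
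\begin{equation}\label{maha}
\mathsf M_{ab}^2:=\max_{v\in\mathcal K_l}(2\delta^\top v-v^\top\Sigma v)\ge(1-o(1))\sS_{ab}^2 .
\end{equation}
In the next two paragraphs, $Z$ and $W$ refer to $X_l$, and $\bar X$ is the matrix of its true cluster means.

Suppose that $\gamma<\infty$. Let $\widetilde B=\col(X_l\check Z)$ and $\widetilde\Sigma=X_l(I-P_{\check Z})X_l^\top/n$. The matrix $X_lX_l^\top/n-\widetilde\Sigma$ has range in $\widetilde B$, so $\mathcal K_l\supset\sum_{j\le L}\widetilde\Sigma^j\widetilde B$. If $\gamma=0$, Lemma \ref{linit} gives $\widetilde\Sigma=\Sigma+o(1)$ and a vector $\widetilde\delta\in\widetilde B$ within $o(1)$ of $\delta$. Take $v=f(\widetilde\Sigma)\widetilde\delta$, with $f$ a polynomial approximating $1/x$ on $[\kappa^{-1},\kappa]$. Then \eqref{maha} follows from Lemma \ref{l1}(a). If $\gamma>0$, put $B=\col(\bar X)$. Lemmas \ref{l1}(b) and \ref{linit} give $P_{\widetilde B}=P_B+o(1)$ and $\widetilde\Sigma=W(I-P_Z)W^\top/n+o(1)$. The last matrix is a sample covariance matrix independent of $\bar X$. Given $\bar X$, apply Proposition \ref{p1}(a) to $B$ and $\bar\delta/\|\bar\delta\|$, and rescale $v$. Lemma \ref{l1}(b) then gives \eqref{maha}.

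Suppose that $\gamma=\infty$. Put $c=\Gamma^{-1}M^\top\delta$. Then $c^\top\Gamma c=\delta^\top Mc\sim\sS_{ab}^2$ and $\|c\|\le C\sS_{ab}\sqrt{n/p}$. Let $\Phi=\widetilde Z(Z^\top\widetilde Z)^{-1}$ and $v=X_l\Phi c=Mc+W\Phi c\in\mathcal K_l$. As $\widetilde z$ has $o(n)$ errors, $\|\Phi-Z(Z^\top Z)^{-1}\|=o(n^{-1/2})$. So $\|v-\bar Xc\|=o(\sS_{ab})$, and $v^\top\Sigma v=(1+o(1))\sS_{ab}^2$ by Lemma \ref{l1}(c). Also $|\delta^\top W\Phi c|\le C\Delta_{ab}\|c\|=o(\sS_{ab}^2)$. This proves \eqref{maha}.

Now condition on $X_l$. The projected points of folds $l$ and $l+1$ follow model \eqref{model} in dimension $O(\log n)$. Their covariance matrix satisfies Assumption \ref{a1}, and their Mahalanobis distances are $\mathsf M_{ab}\to\infty$. Fold $l+1$ has about $n/\log n$ points. By Lemma \ref{linit} and (F1), w.o.p.\ its clusters are named correctly and its estimated means and covariance matrix are within $o(1)$ of the truth. Up to their names, these estimates are independent of fold $l$. For a point of cluster $a$ in fold $l$, the linear discriminant between $b$ and $a$ is then Gaussian, with mean $-(\frac12+o(1))\mathsf M_{ab}^2$ and variance $(1+o(1))\mathsf M_{ab}^2$. Hence, for every $i$ and with the renaming adopted above,
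\begin{equation}\label{point}
\p(\widehat z_i\ne z_i)\le K\exp\{-(1-o(1))\sS^2/8\}+O(n^{-D}).
\end{equation}
Averaging over $i$, or summing over $i$, proves the two claims. \qed

\subsection{Proof of Theorem \ref{t3}}

We move one observation continuously from one cluster to another, and bound how fast a probability can change along the way. Throughout, $\sS^2=O(\log n)$. Let $(a,b)$ attain the minimum in \eqref{SNR}, and put $\delta=\delta_{ab}$, $\Delta=\Delta_{ab}$. Fix labels whose proportions are within $n^{-1/3}$ of the $\pi$'s, an event that holds w.o.p. Using the actual proportions changes $\sS$ by a factor $1+o(1)$. After reindexing, let $z_1=a$.

Let $\p_t$ be the law of the data when $x_1$ is shifted by $t\delta$. Thus $\p_1$ corresponds to $z_1=b$. Fix a set $\mathcal T\ni1$ of $\lfloor n/\log n\rfloor$ indices in cluster $a$. Let $\mathbb G$ be the group of orthogonal maps of $\R^{\mathcal T}$ that fix the vector of ones. It acts on the columns of $X$ and preserves $\p_0$. A \emph{Gram event} is one determined by $X^\top X$ and independent randomization. Put $\phi(u)=\{3+2\log(1/u)\}^{1/2}$.

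\begin{lem}\label{llip}
Let $\mathcal A$ be a Gram event and $s,t\in[0,1]$.
\begin{enumerate}[(i)]
\item If $\phi(\p_s(\mathcal A))=O(\sqrt{\log n})$, then $\phi(\p_t(\mathcal A))\le\phi(\p_s(\mathcal A))+(|t-s|+o(1))\sS+O(1)$.
\item If $\mathcal A$ is $\mathbb G$-invariant and $\p_0(\mathcal A)$ is bounded below, then $\phi(\p_t(\mathcal A))=o(\sS)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two observations. First, let $F(t)$ be the probability of $\mathcal A$ along a path of shifts. Suppose that the conditional expectation of the score given the Gram matrix has $L^r$ norm at most $\sigma\nr$ for all even $r\le C\log n$. H\"older's inequality gives $|F'|\le\sigma\nr F^{1-1/r}$, and Stirling's formula gives $\nr\le2^{1/(2r)}\sqrt{r/e}$. Take the even integer $r$ in $(2\log(1/F),\,2\log(1/F)+2]$. Then $|F'|/F\le\sigma\sqrt{r+1}\le\sigma\phi(F)$. Hence
\begin{equation}\label{lip}
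\phi(F)\text{ is }\sigma\text{-Lipschitz as long as }F\ge n^{-C/3}.
\end{equation}
By Jensen's inequality, the bound on the score may be checked with any larger $\sigma$-field.

Second, shift $x_1$ by a vector $v$ with $v^\top\Sigma^{-1}v=O(\log n)$ and average the resulting law over $\mathbb G$. Its $\chi^2$-divergence from $\p_0$ is $\E\exp(v^\top\Sigma^{-1}v\,e_1^\top Oe_1)-1=o(1)$, where $O$ is Haar distributed on $\mathbb G$. So
\begin{equation}\label{contig}
\text{such a shift changes the probability of a $\mathbb G$-invariant event by }o(1).
\end{equation}

The score of $\p_t$ is $\delta^\top\Sigma^{-1}w_1$. If $\Delta=O(1)$ or $\gamma=0$, then \eqref{lip} with $\sigma^2=\delta^\top\Sigma^{-1}\delta$ gives (i), and \eqref{contig} gives (ii). From now on let $\Delta\to\infty$.

\emph{Case $0<\gamma<\infty$.} Since $\Delta\asymp\sS$, (ii) follows from \eqref{contig}. For (i), write $X=MZ_t^\top+W$ with $Z_t=Z+te_1(e_b-e_a)^\top$. Let $J$ be an orthonormal basis of $\col(Z_t)^\perp$. Put $\bar X=XZ_t(Z_t^\top Z_t)^{-1}$, $B=\col(\bar X)$, $W_1=WJ$ and $q=J^\top e_1$. The matrices $\bar X$ and $W_1$ are independent, and $X^\top X$ is a function of $(\bar X,W_1^\top W_1,P_BW_1)$. The score equals
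\[
\delta^\top\Sigma^{-1}WP_{Z_t}e_1+(\delta-\bar\delta)^\top\Sigma^{-1}W_1q+\bar\delta^\top\Sigma^{-1}W_1q .
\]
The first two terms have $L^r$ norm $O(\nr)$. To the third, apply Proposition \ref{p1}(b) given $\bar X$, and then Lemma \ref{l1}(b). The exceptional values of $\bar X$ contribute $o(\Delta)\nr$, as in Step 6 above. Thus \eqref{lip} holds with $\sigma=(1+o(1))\sS$.

\emph{Case $\gamma=\infty$.} Let $\bar X=(\bar x_1,\dots,\bar x_K)$ be the cluster means of the observations outside $\mathcal T$. Put $B=\col(\bar X)$, $y=\mu_a-\bar x_a$ and
\[
\delta'=\Sigma\bar X(\bar X^\top\Sigma\bar X)^{-1}\bar X^\top\delta,\qquad\beta=\delta-\delta'\perp B .
\]
By Lemma \ref{l1}(c) and (F1), w.o.p.
\[
\delta'^\top\Sigma^{-1}\delta'=(1+o(1))\sS^2,\qquad\|\beta\|\le C\Delta,\qquad\|y\|\le C\sqrt{p/n},\qquad|\delta^\top y|\le\Delta .
\]
The law of $\bar X$ does not depend on $t$. Conditioning on this event changes probabilities by $O(n^{-D})$ for every $D$, which is harmless. We argue given such an $\bar X$.

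Form a matrix $Y$ from orthonormal within-cluster contrasts of the observations outside $\mathcal T$, together with the vectors $x_i-\bar x_a$, $i\in\mathcal T$. Its columns are independent Gaussian vectors with covariance $\Sigma$, and $X^\top X$ is a function of $(\bar X,Y^\top Y,P_BY)$. If $x_1$ is shifted by $v$ with $\|v\|\le C\Delta$, the mean of $Y$ is $\Theta=y\mathbf 1_{\mathcal T}^\top+ve_1^\top$, and
\[
\|\Theta^\top\beta\|\le(\Delta+C\sS\sqrt{p/n})\,|\mathcal T|^{1/2}+C\Delta^2 .
\]
By Lemma \ref{lward}, the conditional expectation of $\beta^\top\Sigma^{-1}w_1$ given $(Y^\top Y,P_BY)$ has $L^r$ norm at most
\[
C\sqrt r\,\big(\Delta\sqrt{n/p}+\sS/\sqrt{\log n}+\Delta^2/\sqrt p\big)=o(\sS)\,\nr .
\]
Here we used Lemma \ref{l1}(c) and $\Delta^2\le C(\sS^2+\sS\sqrt{p/n})$, which follows from \eqref{order}. The remaining part $\delta'^\top\Sigma^{-1}w_1$ of the score has $L^r$ norm $(1+o(1))\sS\nr$. This proves (i). For (ii), first shift $x_1$ by $t\delta'$ and use \eqref{contig}, which remains valid given $\bar X$. Then shift by $t\beta$ and use \eqref{lip} with $\sigma=o(\sS)$.
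\end{proof}

\noindent\emph{Proof of (a) and (b).} Let $\widehat z_i^{\,\circ}$ be the label of $i$ after renaming $\widehat z$ to agree best with $(z_j)_{j\ne i}$. If $\ell(\widehat z,z)\le c_0/8$, this is the optimal renaming for every $i$. So $n^{-1}\sum_i\mathbf 1(\widehat z_i^{\,\circ}\ne z_i)\le8\,\ell(\widehat z,z)/c_0$ whenever the proportions are as above. Given the other labels, $\mathcal A=\{\widehat z_1^{\,\circ}=a\}$ is a Gram event, and the probability that $\widehat z_1^{\,\circ}\ne z_1$ is at least $c_0\{\p_0(\mathcal A^c)+\p_1(\mathcal A)\}$. One of $\mathcal A$ and $\mathcal A^c$ has $\p_{1/2}$-probability at least $1/2$. By Lemma \ref{llip}(i),
\[
\p_0(\mathcal A^c)+\p_1(\mathcal A)\ge\exp\big[-\tfrac12\{(\tfrac12+o(1))\sS+O(1)\}^2\big].
\]
The same holds for every index, and (a) and (b) follow.

\medskip\noindent\emph{Proof of (c).} For $i\in\mathcal T$, let $\mathcal L_i$ be the likelihood ratio of $X^\top X$ for changing $z_i$ from $a$ to $b$. Let $\mathcal H$ be the $\sigma$-field of $\mathbb G$-invariant events of $X^\top X$, and put $\varsigma=\p_0(\mathcal L_1\ge1/\log n\mid\mathcal H)$. Choose $\epsilon\in(0,1/3)$ so that $t=\frac12+\epsilon$ satisfies $t^2\sS^2/2\le(1-3\epsilon)\log n$ for large $n$. We claim that $\mathcal A=\{\varsigma<n^{-1+\epsilon}\}$ has $\p_0(\mathcal A)\to0$.

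Suppose not. Along a subsequence, $\p_0(\mathcal A)$ is bounded below, and $\sS$ is bounded or diverges. Let $\mathcal A'=\mathcal A\cap\{\mathcal L_1\ge1/\log n\}$, so that $\p_0(\mathcal A')\le n^{-1+\epsilon}$.

If $\sS$ is bounded, then $\p_1(\mathcal A)$ is bounded below by Lemma \ref{llip}, while $\p_1(\mathcal L_1<1/\log n)\le1/\log n$. So $\p_1(\mathcal A')$ is bounded below, and hence so is $\p_0(\mathcal A')$. This is a contradiction.

Suppose that $\sS\to\infty$. The probability $\p_1(\mathcal L_1<1)$ is at most the sum of the two errors of any Gram test of $\p_0$ against $\p_1$. Use EWSC as the test, with its reference labels renamed by means of $(z_j)_{j\ne1}$. Then \eqref{point} gives $\phi(\p_1(\mathcal L_1<1))\ge(\frac12-o(1))\sS$. By Lemma \ref{llip}(i), $\phi(\p_t(\mathcal L_1<1))\ge(\epsilon-o(1))\sS$. By Lemma \ref{llip}(ii), $\phi(\p_t(\mathcal A))=o(\sS)$. Hence $\phi(\p_t(\mathcal A'))=o(\sS)$. Another use of Lemma \ref{llip}(i) gives
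\[
\p_0(\mathcal A')\ge\exp\{-(t+o(1))^2\sS^2/2\}\ge n^{-1+2\epsilon},
\]
again a contradiction. The claim is proved.

Let $\mathcal N=\#\{i\in\mathcal T:\mathcal L_i\ge1/\log n\}$. Given $\mathcal H$, the Gram matrix is a fixed matrix conjugated by a Haar element $O$ of $\mathbb G$. The ratio $\mathcal L_i$ is then the likelihood ratio, at that fixed matrix, of the shift $\delta(Oe_i)^\top$. So $\mathcal N=\sum_if(O\bar e_i)$ for one indicator function $f$ with mean $\varsigma$ on the unit sphere of $\mathbf 1_{\mathcal T}^\perp\subset\R^{\mathcal T}$. Here $\bar e_i$ is the normalized projection of $e_i$, and $\bar e_i^\top\bar e_j=u:=-1/(|\mathcal T|-1)$ for $i\ne j$.

Expand $f=\sum_kf_k$ in spherical harmonics. By the Funk--Hecke formula and Laplace's representation of the Gegenbauer polynomials, the covariance of two distinct terms of $\mathcal N$ is
\[
\sum_{k\ge1}\|f_k\|_2^2\;\E\big(u+\mathrm i\sqrt{1-u^2}\,\vartheta\big)^k ,
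\]
where $\vartheta$ is a coordinate of a uniform unit vector in $\R^{|\mathcal T|-2}$. The expectation equals $u$ for $k=1$, and has modulus at most $u^2+\E\vartheta^2$ for $k\ge2$. So the covariance is $O(\varsigma/|\mathcal T|)$. Given $\mathcal H$, the count $\mathcal N$ thus has mean $|\mathcal T|\varsigma$ and variance $O(|\mathcal T|\varsigma)$. By the claim, $\mathcal N\ge n^{\epsilon/2}$ with probability tending to one.

On that event, the true label vector has posterior probability at most $\log n/(c_0n^{\epsilon/2})$ given $X^\top X$. The event $\ell(\widehat z,z)=0$ allows at most $K!$ label vectors. Therefore $\p\{\ell(\widehat z,z)=0\}\le o(1)+K!\log n/(c_0n^{\epsilon/2})\to0$. \qed

\subsection{Technical lemmas and their proofs}\label{tech}

\begin{lem}\label{lmp}
If $0<\gamma<\infty$, then $m\to m_\infty$ locally uniformly on $\mathcal O$, and $\rho\to\rho_\infty$ in total variation.
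\end{lem}
\begin{proof}
As a function of $m$, the right side of \eqref{MP} converges locally uniformly on $\C_+$ to a nonconstant analytic function. For $x\in\mathcal O$, this function takes the value $x$ at $m_\infty(x)$. Fix a small disc around $m_\infty(x)$. By Rouch\'e's theorem, \eqref{MP} has a solution in the disc for all large $n$ and all $\xi$ near $x$. For $\xi\in\C_+$ this solution is $m(\xi)$, by uniqueness. Letting $\im\xi\downarrow0$ gives the first claim. The densities thus converge on $\mathcal O$ and the atoms at zero converge. Since $\rho_\infty(\mathcal O\cup\{0\})=1$, Scheff\'e's argument gives the second claim.
\end{proof}

\begin{lem}\label{linit}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\min_{a\ne b}\sT_{ab}\to\infty$. W.o.p., after a renaming, the labels $\widetilde z$ of Algorithm \ref{alg1} have $o(n)$ errors. If $p=O(n)$, the same is true of $\check z$, and in spectral norm
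\[
X\check Z(\check Z^\top\check Z)^{-1}=XZN^{-1}+o(1),\qquad n^{-1}X(I-P_{\check Z})X^\top=n^{-1}W(I-P_Z)W^\top+o(1).
\]
\end{lem}
\begin{proof}
Step 1 of Algorithm \ref{alg1} is $k$-means on the columns of $\widehat T$. Let $\tau_a$ be the distinct columns of $T$ and $\widehat\tau_a$ the fitted centers. Theorem \ref{t1} and approximate optimality give $\sum_i\|\widehat\tau_{\widetilde z_i}-\tau_{z_i}\|^2\le Cn$. So each $\tau_a$ is within $C$ of a fitted center, and these centers are distinct. After a renaming, $\sum_i\sT^2_{\widetilde z_iz_i}\le Cn$. This proves the first claim.

Let $p=O(n)$. Then $\sT_{ab}\asymp\Delta_{ab}$ by \eqref{order}, so $\|M(\widetilde Z-Z)^\top\|_F\le C\sqrt n$. As $\|W\|\le C\sqrt n$, the cluster means of $\widetilde z$ are $\widetilde\mu_a=\mu_a+O(1)$. If $z_i=a$ and $\check z_i=b\ne a$, then $w_i^\top(\widetilde\mu_b-\widetilde\mu_a)\ge\Delta_{ab}^2/3$. Hence $w_i^\top\delta_{ab}\ge\Delta_{ab}^2/6$ or $w_i^\top(\widetilde\mu_b-\widetilde\mu_a-\delta_{ab})\ge\Delta_{ab}^2/6$. The second inequality holds for at most $C\|W\|^2/\Delta_{ab}^4$ indices. The first holds independently over $i$, with probability at most $e^{-c\Delta_{ab}^2}$. By a Chernoff bound, it holds for $o(n/\Delta_{ab}^2)$ indices w.o.p.

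Therefore $\|M(\check Z-Z)^\top\|_F=o(\sqrt n)$ and $\|\check Z-Z\|_F=o(\sqrt n)$. Writing $X=M\check Z^\top+M(Z-\check Z)^\top+W$ gives both displayed estimates.
\end{proof}

The next lemma is deterministic. It is a continuity statement for spherical integrals under perturbations of bounded rank; compare \citet{GM}.

\begin{lem}\label{lorb}
Let $\Lambda$ be a $k\times k$ matrix with $0\preceq\Lambda\preceq CI$, and let $A_0$ be a $(k-l)\times(k-l)$ matrix with $0\preceq A_0\preceq\kappa I$, where $l\le l_0$. For a $k\times l$ matrix $Q$ with orthonormal columns, let $\Lambda_Q$ be the compression of $\Lambda$ to $\col(Q)^\perp$, and put
\[
\Psi(Q)=\log\int\exp\{-\tfrac n2\tr(A_0O\Lambda_QO^\top)\}\,dO ,
\]
where $dO$ is Haar measure. If $R$ is orthogonal and $\|R^\top\Lambda R-\Lambda\|\le\ep$, then $|\Psi(RQ)-\Psi(Q)|\le n\psi(\ep)$. Here $\psi$ depends only on $C,\kappa,l_0$, and $\psi(\ep)\to0$ as $\ep\to0$.
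\end{lem}
\begin{proof}
Let $\lambda$ and $\lambda'$ be the decreasing eigenvalue vectors of $\Lambda_Q$ and $\Lambda_{RQ}$. As a function of this vector, $\Psi$ is smooth, symmetric and convex, with partial derivatives in $[-n\kappa/2,0]$. Symmetry and convexity imply that the partial derivatives are ordered like the eigenvalues. The tangent inequality at each endpoint and summation by parts give
\[
|\Psi(RQ)-\Psi(Q)|\le n\kappa\max_j\Big|\sum_{i\le j}(\lambda_i-\lambda_i')\Big|\le n\kappa\sup_{0\le s\le C}\big|\tr(\Lambda_Q-s)_+-\tr(\Lambda_{RQ}-s)_+\big| .
\]
The last step uses $\sum_{i\le j}\lambda_i=\min_{0\le s\le C}\{js+\sum_i(\lambda_i-s)_+\}$.

For absolutely continuous $f$ with $f(0)=0$, put $\mathcal D_Q(f)=\tr f(\Lambda)-\tr f(\Lambda_Q)$. By interlacing, the eigenvalue counting functions of $\Lambda$ and $\Lambda_Q$ differ by at most $l$. Hence $|\mathcal D_Q(f)|\le l\int_0^C|f'|$. Next, $\mathcal D_Q(x^j)=\tr\Lambda^j-\tr\{(I-QQ^\top)\Lambda\}^j$ is the trace of a fixed polynomial in the $l\times l$ matrices $Q^\top\Lambda^iQ$, $i\le j$. So $|\mathcal D_Q(f)-\mathcal D_{RQ}(f)|\le C_f\,\ep$ for each polynomial $f$. The derivatives of the functions $(x-s)_+$, $0\le s\le C$, form a compact subset of $L^1[0,C]$. They can thus be approximated to any accuracy by finitely many polynomials, and the lemma follows.
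\end{proof}

\begin{lem}\label{lward}
Let $p/n\to\infty$. Let $Y=\Theta+W$ have at most $n$ columns, where $\Theta$ is deterministic with $\rank\Theta\le2$ and the columns of $W$ are i.i.d.\ $\mathcal N(0,\Sigma)$. Fix a $K$-dimensional subspace $B$, a vector $\beta\perp B$ and a unit vector $q$. For $2\le r=O(\log n)$,
\[
\big\|\E(\beta^\top\Sigma^{-1}Wq\mid Y^\top Y,\ P_BY)\big\|_r\le C\sqrt{r/p}\,\big(\sqrt n\|\beta\|+\|\Theta^\top\beta\|\big).
\]
\end{lem}
\begin{proof}
Put $P=I-P_B$, $H_1=Y^\top PY$ and $y=PYH_1^{-1}q$, so that $Y^\top y=q$. Let $\varphi$ be the density of $Y$. Given $(Y^\top Y,P_BY)$, the matrix $Y$ ranges over an orbit of the orthogonal group of $B^\perp$. Its conditional density with respect to Haar measure is proportional to $\varphi$.

Let $(f_k)$ be an orthonormal basis of $B^\perp$, and let $\partial_k$ be the derivative along the rotation generated by $\beta f_k^\top-f_k\beta^\top$. Invariance of Haar measure shows that $\sum_k\partial_k\{(f_k^\top y)\varphi\}$ integrates to zero on each orbit. Since $y$ rotates with $Y$,
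\[
\sum_k\partial_k(f_k^\top y)=-(p-K-1)\beta^\top y,\qquad\sum_k(f_k^\top y)\,\partial_k\log\varphi=-\beta^\top\Sigma^{-1}Wq+\beta^\top YW^\top\Sigma^{-1}y .
\]
Therefore $\beta^\top\Sigma^{-1}Wq$ has the same conditional expectation as
\[
\chi=\beta^\top YD_1q,\qquad D_1=\{W^\top\Sigma^{-1}PY-(p-K-1)I\}H_1^{-1}.
\]
In particular $\E\chi=0$. By (F2) and Jensen's inequality, it suffices to bound $\nabla\chi$.

Let $s$ be the least singular value of $PY$. Using $P\Theta=PY-PW$,
\[
\|D_1\|\le s^{-2}\|W^\top\Sigma^{-1}PW-(p-K-1)I\|+\|W^\top\Sigma^{-1}P_{P\Theta}\|\,(s^{-1}+s^{-2}\|W\|).
\]
Differentiating $PYH_1^{-1}$ and $H_1^{-1}$ gives
\[
\|\nabla\chi\|\le C\|\beta\|\|D_1\|+C\|Y^\top\beta\|\,(s^{-1}+s^{-2}\|W\|+ps^{-3}).
\]
The number $s$ is at least the least singular value of the projection of $W$ on $(B+\col\Theta)^\perp$. By (F1) and (F3), the following bounds hold in $L^{4r}$:
\begin{gather*}
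s^{-1}\lesssim p^{-1/2},\qquad\|W\|\lesssim\sqrt p,\qquad\|W^\top\Sigma^{-1}P_{P\Theta}\|\lesssim\sqrt n,\\
\|W^\top\Sigma^{-1}PW-(p-K-1)I\|\lesssim\sqrt{np},\qquad\|Y^\top\beta\|\lesssim\sqrt n\|\beta\|+\|\Theta^\top\beta\| .
\end{gather*}
H\"older's inequality now bounds the $L^r$ norm of $\|\nabla\chi\|$ by $Cp^{-1/2}(\sqrt n\|\beta\|+\|\Theta^\top\beta\|)$.
\end{proof}

\end{document}
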